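\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cH{\mathcal H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Bueler's conjecture in bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bueler conjectured that the harmonic forms for the heat kernel measure compute de Rham cohomology. The counterexamples of Carron and Miller have infinite topology. We show that every open oriented manifold of dimension $n\ge4$ carries a counterexample of bounded geometry, and that $\R^n$ carries one which is conformal and bi-Lipschitz to the Euclidean metric. We determine the degrees, and the manifolds, for which the conjectured isomorphism always holds. We also show that some other weight gives the isomorphism in degree $k$ exactly when the $k$-th Betti number is finite.
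\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted $L^2$ cohomology}
Throughout, $M$ is a connected, oriented, non-compact manifold without boundary, of dimension $n\ge2$. Cohomology has real coefficients and $b_k=\dim H^k(M)$. Given a complete metric $g$ and a smooth function $w>0$, put $d\mu=w\,d\vol_g$ and
$$d^*_\mu=w^{-1}d^*w,\qquad \Delta_\mu=dd^*_\mu+d^*_\mu d .$$
Let $\cH^k_\mu$ be the space of $k$-forms $\alpha\in L^2_\mu$ with $d\alpha=0$ and $d^*_\mu\alpha=0$. There is an orthogonal decomposition
\begin{equation}\label{kodaira}
L^2_\mu(\Lambda^kT^*M)=\cH^k_\mu\oplus\overline{dC_0^\infty}\oplus\overline{d^*_\mu C_0^\infty},
\end{equation}
in which the first two summands make up the closed forms (see \cite{Bu}). So $\cH^k_\mu$ is the reduced $L^2_\mu$ cohomology. Taking de Rham classes gives a map
$$\iota_k:\cH^k_\mu\longrightarrow H^k(M).$$
Let $\rho_t$ be the kernel of $e^{-t\Delta}$ on functions. \emph{Except in Theorem \ref{weights} and its proof, the weight is $w=\rho_t(\cdot,x_0)$}, with $t>0$ and $x_0\in M$.

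\medskip
\noindent{\bf Conjecture} (Bueler \cite{Bu}). {\em If the Ricci curvature is bounded below, then in each degree $k$ the non-zero spectrum of $\Delta_\mu$ stays away from $0$, and $\cH^k_\mu\simeq H^k(M)$.}
\medskip

The cases $k=0$ and $k=n$ were treated in \cite{Bu} and \cite{GW}. Hodge theorems for various weights, under geometric assumptions at infinity, are proved in \cite{AS,Bul,Y} and recently in \cite{He}. Carron \cite{Ca} disproved the conjecture with a manifold of infinite type on which no metric and no weight make $\iota_k$ onto for $0<k<n$. Miller \cite{Mi} then proved that $\iota_k$ is never onto when $b_k=\infty$.

These arguments do not apply to finite topology. Carron left open the case of a metric with bounded curvature and positive injectivity radius on the interior of a compact manifold with boundary. Miller left open whether the heat kernel, or some other weight, works when the homology is finitely generated.

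\subsection{Results}
A metric has \emph{bounded geometry} if it is complete, its injectivity radius is positive, and its curvature tensor and each of its covariant derivatives are bounded. Our first theorem settles Carron's case negatively on every manifold.

\begin{theorem}\label{main}
Every $M$ carries a metric of bounded geometry such that, for all $t>0$ and all $x_0\in M$:
\begin{enumerate}
\item[(a)] the kernel of $\iota_k$ is infinite dimensional for $2\le k\le n-2$;
\item[(b)] the non-zero spectrum of $\Delta_\mu$ on $k$-forms accumulates at $0$ for $1\le k\le n$.
\end{enumerate}
\end{theorem}

On $\R^n$ the isomorphism fails even within the Euclidean bi-Lipschitz class.

\begin{theorem}\label{flat}
Let $n\ge4$, $t>0$ and $x_0\in\R^n$. There is a smooth function $u$, bounded together with each of its derivatives, such that the metric $e^{2u}|dx|^2$ has $\cH^k_\mu\neq0$ for all $2\le k\le n-2$.
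\end{theorem}

The next result gives the exact range of degrees. Say that $M$ has property $(*)$ if the natural map $H^1_c(M)\to H^1(M)$ is onto.

\begin{theorem}\label{degrees}
{\rm(a)} Let $g$ be complete with Ricci curvature bounded below. Then $\iota_0$ and $\iota_n$ are isomorphisms, $\iota_1$ is injective, and $\iota_{n-1}$ is onto if $b_{n-1}<\infty$. If $M$ has property $(*)$, then $\iota_1$ is onto and $\iota_{n-1}$ is injective.

{\rm(b)} For $n\ge3$, the manifold $\T^{n-1}\times\R$ has a metric of bounded geometry such that, for all $t$ and $x_0$, the map $\iota_k$ is not onto for $1\le k\le n-2$ and not injective for $2\le k\le n-1$.
\end{theorem}

Thus in finite type, injectivity always holds exactly for $k\in\{0,1,n\}$, and surjectivity exactly for $k\in\{0,n-1,n\}$. On $\R^n$, the degrees in Theorem \ref{flat} are the only ones in which the isomorphism can fail. We also obtain a classification of manifolds.

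\begin{theorem}\label{class}
The following are equivalent.
\begin{enumerate}
\item[(i)] All the $\iota_k$ are isomorphisms, for all $t$, $x_0$ and every complete metric with Ricci curvature bounded below.
\item[(ii)] The same holds for every metric of bounded geometry.
\item[(iii)] Either $n=2$ and $b_1<\infty$, or $n=3$, $b_2<\infty$ and $M$ has property $(*)$.
\end{enumerate}
\end{theorem}

For the interior of a compact $3$-manifold, (iii) says that all boundary components are spheres. Finally, for harmonic forms with an arbitrary weight, the obstruction of Carron and Miller is the only one.

\begin{theorem}\label{weights}
For every complete metric on $M$ there is a smooth positive weight of finite mass such that $\iota_k$ is injective for all $k$, and bijective for all $k$ with $b_k<\infty$.
\end{theorem}

The examples are built as follows. Along a ray we put two linked closed forms $\alpha$ and $\zeta$ with disjoint supports. From one unit of length to the next, $\alpha$ doubles and $\zeta$ is halved, much as in the dyadic solenoid. We dilate the metric on the support of $\alpha$ until $\alpha$ is bounded. We also add shortcuts, modelled on the distortion of horocycles, so that $\zeta$ decays faster than any Gaussian. Pairing with $\zeta$ then shows that the exact form $\alpha$ has a non-zero harmonic part.

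\section{Technical points}

We write $r=d(x_0,\cdot)$. We fix a smooth function $\theta:\R\to[0,1]$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Unless stated otherwise, the positive constants $c,C$ may depend on the metric, on $t$ and on $x_0$.

\subsection{Detecting harmonic forms}
Put $\|\zeta\|_*^2=\int_M|\zeta|^2w^{-1}d\vol_g$. For forms of complementary degrees, $|\int\alpha\wedge\zeta|\le\|\alpha\|_\mu\|\zeta\|_*$. Let $\Pi$ be the orthogonal projection onto $\cH^k_\mu$.

\begin{lemma}\label{pair}
For any weight, let $\alpha\in L^2_\mu$ and $\zeta$ be smooth closed forms of degrees $k$ and $n-k$, with $\|\zeta\|_*<\infty$. Then $\int\Pi\alpha\wedge\zeta=\int\alpha\wedge\zeta$. In particular $\Pi\alpha$ is cohomologous to $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{kodaira}, $\alpha-\Pi\alpha$ is an $L^2_\mu$ limit of forms $d\beta$ with $\beta\in C_0^\infty$, and $\int d\beta\wedge\zeta=0$. For the last claim, take $\zeta$ with compact support and use Poincar\'e duality.
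\end{proof}

\subsection{The heat kernel}
Suppose $\operatorname{Ric}\ge-(n-1)\kappa^2$ with $\kappa\ge1$. Then $\mu(M)\le1$, and
\begin{equation}\label{heat}
\Big|\log w+\frac{r^2}{4t}\Big|\le n\kappa r+C,\qquad \vol B(x,1)\ge c\,e^{-(n-1)\kappa r(x)}.
\end{equation}
The volume bound follows from Bishop--Gromov comparison, and holds for balls of any fixed radius. The upper bound for $w$ follows from it and from the estimate \cite{St}
$$\rho_t(x,x_0)\le C\big(\vol B(x,\sqrt t)\,\vol B(x_0,\sqrt t)\big)^{-1/2}(1+r^2/t)^{N}e^{-r^2/4t},$$
where $N=N(n)$ and $C$ is uniform for bounded $t$. For the lower bound, $w$ dominates the heat kernel of the space form of curvature $-\kappa^2$ \cite{CY}. That kernel is at least $c\,e^{-r^2/4t-(n-1)\kappa r/2}$ \cite{DM}.

\subsection{Prescribing a metric of bounded geometry}
A \emph{model} $(U,h,F,F')$ consists of an open set $U\subset M$, a metric $h$ on $U$, and sets $F\subset F'\subset U$ which are closed in $M$. We require that, for some $\delta>0$:
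\begin{itemize}
\item $F'$ contains the $\delta$-neighbourhood of $F$;
\item on $F'$ we have $\inj_h\ge\delta$, and each $|\nabla^j\Rm_h|$ is bounded.
\end{itemize}
A locally finite disjoint union of isometric copies of finitely many models is a model.

Every manifold has a metric of bounded geometry \cite{Gr}, and so does every conformal class \cite{MN}. We need a relative version of these results.

\begin{lemma}\label{extend}
Let $(U,h,F,F')$ be a model, $E\subset M$ a closed set disjoint from $F'$, and $g_1$ any metric on $M$. There is a metric $g$ of bounded geometry on $M$ with $h\le g\le Ch$ on $F$ and $g\ge g_1$ on $E$.
\end{lemma}

\begin{proof}
Choose a metric $g_0$, possibly incomplete, equal to $h$ on $F'$ and to $g_1$ on $E$. All quantities below refer to $g_0$. Let $A_j\ge1$ bound $|\nabla^j\Rm|$ on $F'$, and let $f\ge0$ be a proper function on $M$. Put
$$q(y)=\min\Big\{1,\ \inj(y),\ \min_{0\le j\le f(y)}\big(A_j/|\nabla^j\Rm|(y)\big)^{1/(j+2)}\Big\},$$
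and $\ell(x)=\inf_y\,(q(y)+d(x,y))$. The function $q$ is locally bounded away from $0$. So $\ell$ is positive and $1$-Lipschitz, and $\ell\le q\le1$. Moreover $\ell\ge\min(1,\delta/2)$ on $F$. Since $f$ is proper, on all of $M$ we have
$$\inj\ge\ell,\qquad|\nabla^j\Rm|\le A'_j\,\ell^{-j-2}.$$

Take a maximal family of points $x_i$ such that the balls $B(x_i,\ell_i/100)$ are disjoint, where $\ell_i=\ell(x_i)$. The balls $B(x_i,\ell_i/20)$ cover $M$. By volume comparison, each ball $B(x,\ell(x)/10)$ meets a bounded number of the balls $B(x_i,\ell_i/10)$. Therefore
$$\tilde\ell=\sum_i\ell_i\,\theta\big(2-20\,d(x_i,\cdot)/\ell_i\big)$$
is smooth, with $c\ell\le\tilde\ell\le C\ell$ and $|\nabla^j\tilde\ell|\le C_j\ell^{1-j}$.

Set $g=(C/\tilde\ell)^2g_0$. Then $g\ge g_0$, and the conformal factor is bounded on $F$. At any point $x$, use normal coordinates of $\ell(x)^{-2}g_0$ on a ball of small fixed radius. In them, the coefficients of $g$ and of its inverse are bounded in every $C^j$, independently of $x$. Hence $g$ is complete and has bounded geometry.
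\end{proof}

\subsection{Shortcuts}
Let $n\ge3$. Let $Y$ be either an open $(n-1)$-ball, with $\varphi=\mathrm{id}$, or the torus $\T^{n-1}$, with a diffeomorphism $\varphi$. Let $D\subset Y$ be a closed ball near which $\varphi$ is the identity. Put $\Phi(y,s)=(\varphi(y),s+1)$ on $Y\times\R$.

A subset of $Y\times\R$ is \emph{periodic} if it is closed, $\Phi$-invariant and compact modulo $\Phi$. A \emph{core} is a periodic set $Z\subset(Y\setminus\Int D)\times\R$ containing $\partial D\times\R$, each point of which is joined to $\partial D\times\R$ by a path in $Z$ of uniformly bounded length, for a $\Phi$-invariant metric. A \emph{tube} is an open embedding $Y\times(-3,\infty)\subset M$ which is proper on $K\times[s_0,\infty)$ for all compact $K\subset Y$ and all $s_0>-3$. For $S\subset Y\times\R$ we write $S^+=S\cap\{s\ge0\}$.

\begin{lemma}\label{short}
Consider a tube, a core $Z$, and a periodic set $E\subset(Y\setminus D)\times\R$ disjoint from $Z$. The tube contains a model $(U,h,F,F')$, with $h$ invariant under $\Phi$, $Z^+\subset F$ and $F'\cap E=\emptyset$, which has the following property.

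Let $g$ have bounded geometry and satisfy $h\le g\le Ch$ on $F$. Let $\zeta$ be a smooth form on $Y\times[0,\infty)$, supported in $Z$, with $\Phi^*\zeta=\lambda\zeta$ and $0<\lambda<1$. Then $\int_{s\ge0}|\zeta|^2w^{-1}d\vol_g<\infty$ for all $t$ and $x_0$.
\end{lemma}

\begin{proof}
Let $y_0$ be the centre of $D$. Identify $D\setminus\{y_0\}$ with $S^{n-2}\times[0,\infty)$, with second coordinate $\tau$. Choose a $\Phi$-invariant metric $h$ on $(Y\setminus\{y_0\})\times\R$ which on $(D\setminus\{y_0\})\times\R$ equals
$$g_{S^{n-2}}+d\tau^2+e^{-2\tau}ds^2 .$$
This is a piece of the product of a sphere and the hyperbolic plane. Let $Z'$ be a periodic neighbourhood of $Z$ missing $E$ and $\{y_0\}\times\R$. Put $U=(Y\setminus\{y_0\})\times(-1,\infty)$ and
\begin{align*}
F&=\{s\ge0\}\cap\big(Z\cup\{0\le\tau\le\log(1+s)\}\big),\\
F'&=\{s\ge-\tfrac12\}\cap\big(Z'\cup\{0\le\tau\le1+\log(1+s)\}\big).
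\end{align*}
In the hyperbolic part, a path of small length $\delta$ starting at $(\tau,s)$ changes $\tau$ by at most $\delta$ and $s$ by at most $2\delta e^\tau$. It follows that this is a model.

The curve $\tau=\log(1+\sigma)$, $0\le\sigma\le s$, has length $\sqrt2\log(1+s)$. From its endpoint one returns to $\tau=0$ in length $\log(1+s)$. Both paths lie in $F$, so $r\le C\log(2+s)$ on $Z^+$. By \eqref{heat}, the integral is at most
$$C\sum_{j\ge0}\lambda^{2j}e^{C\log^2(2+j)}<\infty.\qedhere$$
\end{proof}

\section{Justification of the examples}

\subsection{Two linked forms}
In this subsection $n\ge4$, $Y$ is the open unit ball of $\R^{n-1}$, and $Y'$ is the concentric ball of radius $1/2$. The ball $D$ has centre $(0,\dots,0,3/4)$ and radius $1/8$.

\begin{proposition}\label{linked}
There are a core $Z$, a periodic set $E\subset Y'\times\R$ disjoint from $Z$, a compact set $K\subset Y'$ and, for each $2\le k\le n-2$, closed forms $\alpha_k$ and $\zeta_k$ of degrees $k$ and $n-k$, supported in $K\times[-2,\infty)$, such that:
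\begin{enumerate}
\item[(i)] on $\{s\ge0\}$, $\alpha_k$ is supported in $E$, $\zeta_k$ is supported in $Z$, $\Phi^*\alpha_k=2\alpha_k$ and $\Phi^*\zeta_k=\frac12\zeta_k$;
\item[(ii)] $\alpha_k\wedge\zeta_k$ has compact support and integral $\pm1$;
\item[(iii)] $\alpha_k$ has a primitive supported in $K\times[-2,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the different values of $k$ we work in open balls with disjoint closures in $Y'$. Fix $k$ and its ball $V$, and drop the index $k$.

Let $Q_0,Q_1\subset V$ be small disjoint round spheres of dimension $n-k-1$. There are connected closed oriented submanifolds $P_0,P_1$ of $V\setminus(Q_0\cup Q_1)$, of dimension $k-1$, with linking numbers
$$\lk(P_0,Q_0)=\lk(P_0,Q_1)=\lk(P_1,Q_1)=1,\qquad\lk(P_1,Q_0)=2 .$$
To get $P_i$, take the required numbers of meridian spheres of $Q_0$ and $Q_1$ and form their oriented connected sum along arcs. This is possible because all these spheres have positive dimension and codimension at least $2$.

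Choose closed tubular neighbourhoods with $N(P_i)\cap N(Q_j)=\emptyset$. Let $\xi_i$ and $\eta_j$ be Thom forms of $P_i$ and $Q_j$ supported in them. Their degrees are $n-k$ and $k$. Since $Q_j$ is connected, Alexander duality gives
$$H^{n-k}_c(V\setminus N(Q_j))\simeq H_{k-1}(V\setminus Q_j)\simeq\R,$$
the last map being the linking number with $Q_j$. In the same way $H^k_c(V\setminus N(P_i))\simeq\R$. Consider the sequence of pairs
$$(\xi_0,\eta_0)\to(\tfrac12\xi_1,\eta_0)\to(\tfrac12\xi_1,2\eta_1)\to(\tfrac12\xi_0,2\eta_1)\to(\tfrac12\xi_0,2\eta_0).$$
Each pair has linking number $1$. So at each step one form is unchanged, and the other changes by $d\gamma$, where $\gamma$ has compact support in $V$ away from the tubular neighbourhood carrying the unchanged form.

Realize step $m$, for $m=1,\dots,4$, on $V\times I_m$ with $I_m=[\frac{m-1}4,\frac m4]$, by adding $d(\theta(4s-m+1)\gamma)$ to the form that changes. This gives closed forms $(\zeta,\alpha)$ on $V\times[0,1]$ with disjoint supports. They equal $(\xi_0,\eta_0)$ near $s=0$ and $(\frac12\xi_0,2\eta_0)$ near $s=1$. Extend them to $V\times\R$ by $\Phi^*\zeta=\frac12\zeta$ and $\Phi^*\alpha=2\alpha$. Let $E$ be the union over $k$ of the supports of these forms $\alpha$.

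We claim that $\supp\zeta$ can be joined to $\partial D\times\R$ in the complement of $E$. In steps $1$ and $3$, the form $\alpha$ is a multiple of some $\eta_j$. The set $(V\setminus N(Q_j))\times I_m$ is connected, misses $E$, contains the part of $\supp\zeta$ over $I_m$, and reaches $\partial V\times\R$. In steps $2$ and $4$, $\zeta$ is supported in $N(P_i)\times I_m$. This connected set misses $E$ and meets the set used in the previous step. The claim follows.

Now, for all $k$, cover $\supp\zeta\cap\{0\le s\le1\}$ by finitely many small closed balls missing $E$. Join them to $\partial D\times\R$ by arcs missing $E$ and $\Int D\times\R$. The translates of these balls and arcs, together with $\partial D\times\R$, form the core $Z$.

It remains to modify the forms on $s\le0$. The degrees of $\xi_0$ and $\eta_0$ are less than $\dim V$. So $\xi_0=d\gamma_1$ and $\eta_0=d\gamma_2$, with $\gamma_1,\gamma_2$ compactly supported in $V$. On $s\le0$ redefine
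$$\zeta=d(\theta(s+2)\gamma_1),\qquad\alpha=d(\theta(s+1)\gamma_2).$$
Then $\alpha\wedge\zeta=\theta'(s+1)\,ds\wedge\gamma_2\wedge\xi_0$, whose integral is $\pm\lk(P_0,Q_0)$. This proves (ii). For (iii), take the primitive $\int_{-2}^s(\partial_s\lrcorner\,\alpha)\,ds$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
A tubular neighbourhood of a properly embedded ray is a tube with $Y$ a ball; this also makes sense for $n=2$. Take disjoint balls $Y_i\subset Y$ with closures in a fixed compact set. The sets $Y_i\times(i,\infty)$ give an infinite, locally finite family of disjoint tubes. We use $n-1$ of them for (b), and the others for (a) if $n\ge4$.

In each tube used for (a), put a copy of the forms of Proposition \ref{linked} and of the model of Lemma \ref{short}. Call the forms $\alpha_{k,i}$ and $\zeta_{k,i}$.

For (b), assign one tube to each $k\in\{2,\dots,n\}$. In $Y\times(0,1)$ choose round spheres $S^{k-1}$ and $S^{n-k}$ with linking number $1$. Their Thom forms, chosen with disjoint supports, can be written $d\gamma$ and $d\beta$ with $\gamma,\beta$ compactly supported in $Y\times(0,1)$. Here $\beta$ has degree $k-1$ and $\int\beta\wedge d\gamma=\pm1$. Let $\beta_j,\gamma_j$ be the translates by $j\ge0$.

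Since $S^{n-k}$ has codimension at least $2$, a thin tubular neighbourhood of it does not separate. So the supports of the $d\gamma_j$ can be joined to a half-line parallel to the $s$-axis by the translates of one arc, all avoiding the supports of the $d\beta_j$. Let $F$ be the union of the supports of the $d\gamma_j$, the arcs and the half-line. Let $F'$ be a thin closed uniform neighbourhood of $F$. With the Euclidean metric, this is a model.

Choose a metric $g_1$ with $|\alpha_{k,i}|_{g_1}\le1$ and $|d\beta_j|_{g_1}\le e^{-j^3}$ for all indices. This is possible by local finiteness. Apply Lemma \ref{extend} to the union of the models, taking as closed set the union of the copies of $E^+$ and of the supports of the $d\beta_j$. Let $g$ be the resulting metric, and fix any $t$ and $x_0$.

(a) Each $\alpha_{k,i}$ is exact and bounded, so it lies in $L^2_\mu$. By Lemma \ref{short}, $\|\zeta_{k,i}\|_*<\infty$. By Lemma \ref{pair}, the forms $\Pi\alpha_{k,i}$ are exact and $\int\Pi\alpha_{k,i}\wedge\zeta_{k,j}=\pm\delta_{ij}$. So they are linearly independent elements of $\ker\iota_k$.

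(b) We have $r\le C(1+j)$ on $\supp d\gamma_j$. Hence $\|d\gamma_j\|_*\le Ce^{Cj^2}$, whereas $\|d\beta_j\|_\mu\le e^{-j^3}$. Suppose the spectrum of $\Delta_\mu$ avoids an interval $(0,\varepsilon)$ in degree $k-1$ or in degree $k$. The operators $d^*_\mu d$ in degree $k-1$ and $dd^*_\mu$ in degree $k$ have the same non-zero spectrum, so both avoid this interval. Then $\beta_j=\beta_j'+\beta_j''$, with $\beta''_j\in L^2_\mu$ closed and $\|\beta'_j\|_\mu\le\varepsilon^{-1/2}\|d\beta_j\|_\mu$. Since $\gamma_j$ has compact support,
$$1=\Big|\int\beta'_j\wedge d\gamma_j\Big|\le Ce^{Cj^2-j^3}.$$
This is false for large $j$. As $k$ runs from $2$ to $n$, all degrees from $1$ to $n$ are covered.\qed

\subsection{Proof of Theorem \ref{flat}}
Scaling and translating the metric allow us to choose $t$ and $x_0$. We take $1/4t=\log2$. The idea is to wind the tube of Proposition \ref{linked} along a spiral, so that $4^s$ is close to $e^{r^2/4t}$.

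Write $\R^n=\C\times\R^{n-2}$ and $y=(y_1,y')\in Y$. Given $a\ge1$, choose $s_0$ such that $\varrho=\sqrt{2(s+s_0)}$ is at least $2a+2$ for $s\ge-3$. Define
$$\Psi(y,s)=\big((\varrho-a+y_1)e^{i\varrho},\,y'\big)\qquad\text{on }Y\times(-3,\infty).$$
Successive turns are $2\pi$ apart, so $\Psi$ is injective. In the frame $(e^{i\varrho},ie^{i\varrho})$ we have
$$\partial_{y_1}\Psi=(1,0),\qquad\partial_s\Psi=\big(1/\varrho,\ (\varrho-a+y_1)/\varrho\big),$$
and the last entry lies in $[\frac12,2]$. Also $d\varrho/ds=1/\varrho$. Thus $\Psi$ is a tube, and all derivatives of positive order of $\Psi$ and $\Psi^{-1}$ are bounded independently of $a$.

Fix a smooth $\Phi$-invariant function $\chi$ with values in $[0,1]$ and support in $Y'\times\R$, equal to $1$ near $E$ and to $0$ on $Z$. For $L\ge1$ put
$$u=L\,\big(\theta(s+2)\chi\big)\circ\Psi^{-1},$$
extended by $0$, and let $g=e^{2u}|dx|^2$. Each derivative of $u$ is bounded. There are $C_1$ and $\delta>0$, independent of $a$ and $L$, such that \eqref{heat} holds with $\kappa=C_1L$, and $u=L$ on the Euclidean $\delta$-neighbourhood of $\Psi(E^+)$.

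Let $z=(0,\dots,0,5/8)\in\R^{n-2}$ and $x_0=(0,z)$. The plane $\C\times\{z\}$ misses the support of $u$. It contains the image under $\Psi$ of the line $\{y=(0,z)\}$, which lies in $\partial D\times\R$. Also $u=0$ on the image of the core. Therefore, for large $s$,
$$r\le\varrho-a+C_2\quad\text{on }\Psi(Z^+),$$
with $C_2$ independent of $a$ and $L$. On the other hand $u\ge0$, and a path from $x_0$ to $\Psi(E^+)$ covers Euclidean length at least $\delta$ in the set $\{u=L\}$. So, for large $s$,
$$r\ge\varrho-a-1+(e^L-1)\delta\quad\text{on }\Psi(E^+).$$

Take $a=e^L\delta/2$, with $L$ so large that $a\ge2\max(C_2,1+\delta)$ and $a\log2\ge nC_1L+1$. For large $s$ we then have $r\le\varrho-a/2$ on $\Psi(Z^+)$ and $r\ge\varrho+a/2$ on $\Psi(E^+)$. Transport $\alpha_k$ and $\zeta_k$ by $\Psi$. Since $4^s$ is a constant multiple of $2^{\varrho^2}$, we have $|\alpha_k|^2\le C2^{\varrho^2}$ and $|\zeta_k|^2\le C2^{-\varrho^2}$. Now \eqref{heat} gives
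$$|\alpha_k|^2w+|\zeta_k|^2w^{-1}\le Ce^{-(a\log2-n\kappa)\varrho}\le Ce^{-\varrho}.$$
This is integrable on the tube, since $ds=\varrho\,d\varrho$. By Lemma \ref{pair}, $\int\Pi\alpha_k\wedge\zeta_k=\pm1$, so $\Pi\alpha_k\ne0$.\qed

\subsection{Proof of Theorem \ref{degrees}(b)}
This example is modelled on Sol geometry. Let $Y=\T^{n-1}$ and
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix}\oplus I_{n-3},\qquad\lambda=\frac{3-\sqrt5}2 .$$
By the disc theorem, $A$ is isotopic to a diffeomorphism $\varphi$ which is the identity near a ball $D$. Regard the two ends of $M=Y\times\R$ as tubes, through $(y,s)\mapsto(y,\pm(s+4))$. Apply Lemma \ref{short} to both, with $Z=(Y\setminus\Int D)\times\R$ and $E=\emptyset$. Let $g$ be the metric given by Lemma \ref{extend}.

Let $1\le p\le n-2$. Then $\lambda$ is an eigenvalue of $\varphi^*$ on $H^p(Y)\simeq H^p_c(Y\setminus D)$. So there are forms $\xi,\gamma$ with compact support in $Y\setminus D$ such that $\xi$ is closed, $[\xi]\ne0$ in $H^p(Y)$, and $\lambda(\varphi^{-1})^*\xi=\xi+d\gamma$. In each tube put $\zeta=\xi+d(\theta(s)\gamma)$ for $0\le s\le1$, and extend it to $s\ge0$ by $\Phi^*\zeta=\lambda\zeta$. Put $\zeta=\xi$ on the remaining compact part of $M$. Then $\zeta$ is a smooth closed $p$-form, and $\|\zeta\|_*<\infty$ by Lemma \ref{short}.

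Choose a closed form $\omega$ of degree $n-1-p$ on $Y$ with $\int_Y\omega\wedge\xi=1$. From now on $s$ is the coordinate of one of the tubes.

The form $\alpha=d(\theta(s+1)\omega)$ has compact support and is exact on $M$, and $\int\alpha\wedge\zeta=\pm1$. By Lemma \ref{pair}, $\iota_{n-p}$ is not injective.

Suppose next that $\alpha'\in\cH^{n-1-p}_\mu$ is cohomologous to $\omega$. Then $\alpha'\wedge\zeta$ has integral $1$ on every slice $Y\times\{s\}$. As $|ds|$ is bounded on $Z^+$,
$$1=\Big|\int_{Y\times[j,j+1]}ds\wedge\alpha'\wedge\zeta\Big|\le C\|\alpha'\|_\mu\,\|\mathbf 1_{\{j\le s\le j+1\}}\zeta\|_*.$$
The right side tends to $0$ as $j\to\infty$. So $\iota_{n-1-p}$ is not onto.\qed

\subsection{Degree one}

\begin{proposition}\label{one}
If $n\ge3$ and $M$ does not have property $(*)$, then $M$ has a metric of bounded geometry for which $\iota_1$ is not onto, for any $t$ and $x_0$.
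\end{proposition}

\begin{proof}
Let $\omega$ be a closed $1$-form whose class does not come from $H^1_c(M)$. It is not exact on the complement of any compact set. So there are loops $c_j$ tending to infinity with $\int_{c_j}\omega\ne0$. After passing to a subsequence, they converge to one end of $M$. After replacing them by iterates, $|\int_{c_j}\omega|\ge e^{j^3}$.

Join $c_j$ to $c_{j+1}$ by paths tending to infinity. This gives a proper map $\Gamma\to M$, where $\Gamma$ is a half-line with a circle attached at each positive integer. Embed $\Gamma$ in $\R^n$ so that the circles are translates of one another, and let $N$ be a closed regular neighbourhood with the same periodicity. Since $n\ge3$, the map $\Gamma\to M$ can be perturbed to a proper embedding. Since $M$ is oriented, it then extends, one handle at a time, to a proper embedding of $N$.

Apply Lemma \ref{extend} with $U=\Int N$, the Euclidean metric $h$, and two thinner closed neighbourhoods $F\subset F'$ of $\Gamma$. Let $\zeta_j$ be the translates of a Thom form of the first circle, supported in $F$. By \eqref{heat}, $\|\zeta_j\|_*\le Ce^{Cj^2}$. If $\alpha\in\cH^1_\mu$ were cohomologous to $\omega$, then
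$$e^{j^3}\le\Big|\int\alpha\wedge\zeta_j\Big|\le Ce^{Cj^2}\|\alpha\|_\mu$$
for all $j$, which is impossible.
\end{proof}

\section{Positive results and further comments}

\subsection{Proof of Theorem \ref{degrees}(a)}
\emph{Degrees $0$ and $n$.} These cases are known \cite{Bu,GW}. The constants lie in $L^2_\mu$. An element of $\cH^n_\mu$ is a constant multiple of $w^{-1}d\vol_g$, and it vanishes because $\int w^{-1}d\vol_g=\infty$ by \eqref{heat}.

\smallskip
\emph{Degree $1$.} Suppose $du\in\cH^1_\mu$, and let $u_N=\max(-N,\min(u,N))$. Since $\mu$ is finite, $u_N\in L^2_\mu$. By completeness, $du_N\in\overline{dC_0^\infty}$. So $0=\langle du,du_N\rangle_\mu=\int_{|u|<N}|du|^2d\mu$ for all $N$, and $du=0$. If $(*)$ holds, $\iota_1$ is onto by Lemma \ref{pair}.

\smallskip
\emph{An estimate.} Let $\bar u(x)$ be the mean of a function $u$ on $B(x,1)$ for $\vol_g$. Buser's inequality \cite{Bus} gives a Poincar\'e inequality on balls of radius $3$ with a uniform constant. Also $\int_{B(x,3)}|du|^2\le\|du\|_*^2\sup_{B(x,3)}w$. With local volume doubling and \eqref{heat}, we obtain
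\begin{equation}\label{poinc}
\frac1{\vol B(x,1)}\int_{B(x,3)}|u-\bar u(x)|^2d\vol_g\le Ce^{-2cr(x)^2}\|du\|_*^2 .
\end{equation}
In particular $|\bar u(x)-\bar u(y)|\le Ce^{-cr(x)^2}\|du\|_*$ when $d(x,y)\le1$. Summing along a geodesic ray $\sigma$ from $x_0$ gives, for $u\in C_0^\infty(M)$ and all integers $j\ge0$,
\begin{equation}\label{ray}
|\bar u(\sigma(j))|\le Ce^{-cj^2}\|du\|_* .
\end{equation}

\smallskip
\emph{Surjectivity in degree $n-1$.} Suppose $b_{n-1}<\infty$ and $\iota_{n-1}$ is not onto. By Poincar\'e duality there is a closed $1$-form $\zeta$ with compact support, non-zero in $H^1_c(M)$, such that $\int\alpha\wedge\zeta=0$ for all $\alpha\in\cH^{n-1}_\mu$. By \eqref{kodaira}, $w^{-1}{*\zeta}$ lies in $\overline{d^*_\mu C_0^\infty}$. Equivalently, $\|du_i-\zeta\|_*\to0$ for some $u_i\in C_0^\infty(M)$.

By \eqref{ray} with $j=0$, the means $\bar u_i(x_0)$ converge. Hence $u_i$ converges in $L^2_{\rm loc}$ to a function $u$ with $du=\zeta$, and $u$ also satisfies \eqref{ray}. Choose $R$ with $\supp\zeta\subset\{r\le R\}$. Then $u$ is constant on each component of $\{r>R\}$. Each unbounded component contains the tail of a ray from $x_0$, so $u$ vanishes on it by \eqref{ray}. The union of the bounded components is bounded, since only finitely many components meet $\{r=R+1\}$. Thus $u$ has compact support, which contradicts the choice of $\zeta$.

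\smallskip
\emph{Injectivity in degree $n-1$.} Assume $(*)$, and let $\alpha\in\cH^{n-1}_\mu$ be exact. The $1$-form $\zeta=w\,{*\alpha}$ is closed, and $\|\zeta\|_*<\infty$. By $(*)$ we can write $\zeta=\zeta_0+du$, with $\zeta_0$ closed and compactly supported. Since $\alpha$ is exact,
$$\|\alpha\|_\mu^2=\int\alpha\wedge\zeta=\int\alpha\wedge du .$$
We show that almost every level set of $u$ is compact.

We use Hamilton's estimate, in the form proved in \cite{Ko}. If $\operatorname{Ric}\ge-K$ and $0<v\le A$ solves the heat equation on $M\times[0,T]$, then $\tau|\nabla\log v|^2\le(1+2K\tau)\log(A/v)$ at time $\tau$. Apply it to $v=\rho_{t/2+\tau}(\cdot,x_0)$ at $\tau=t/2$. With \eqref{heat}, this gives $|\nabla\log w|\le C(1+r)$.

Let $r(x)$ be large, $y\in B(x,1)$ and $\delta=1/r(x)$. Since $d\alpha=0$, we have $\operatorname{div}(w^{-1}\nabla u)=0$ on $B(y,\delta)$. The ratio $w/w(y)$ is bounded above and below on this ball. So Moser's mean value inequality \cite{SC} applies with a uniform constant:
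$$|u(y)-\bar u(x)|^2\le\frac C{\vol B(y,\delta)}\int_{B(y,\delta)}|u-\bar u(x)|^2d\vol_g\le C\delta^{-n}e^{-2cr(x)^2}\|du\|_*^2 .$$
The last step uses \eqref{poinc} and Bishop--Gromov comparison.

Let $(x_i)$ be a maximal $1$-separated set. At most $Ce^{CR}$ of its points lie in $\{r\le R\}$. Hence the lengths of the intervals $u(B(x_i,1))$ have a finite sum. By the Borel--Cantelli lemma, almost every real number $v$ lies in only finitely many of them. By Sard's theorem, for almost every $v$ the set $u^{-1}(v)$ is therefore a compact oriented hypersurface, and the exact form $\alpha$ has integral $0$ on it. Since $|\alpha||du|$ is integrable, the coarea formula gives $\int\alpha\wedge du=0$. Thus $\alpha=0$.\qed

\subsection{Proof of Theorem \ref{class}}
Theorem \ref{degrees}(a) shows that (iii) implies (i), and (i) implies (ii). Assume (ii). Theorem \ref{main} gives $n\le3$. Since metrics of bounded geometry exist, Miller's theorem \cite{Mi} gives $b_{n-1}<\infty$. If $n=3$, Proposition \ref{one} gives property $(*)$.\qed

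\subsection{Proof of Theorem \ref{weights}}
Homotopy operators are a standard tool in weighted Hodge theory; see for instance \cite{Bul,He}. We use them only on a sequence of collars, so the topology need not be finite.

Let $f:M\to[0,\infty)$ be smooth and proper. Its critical values form a closed set of measure zero. After composing $f$ with a diffeomorphism of $[0,\infty)$, we may assume that $[4j,4j+3]$ consists of regular values for each $j\ge1$. We take $w=e^{-\chi(f)}$, where $\chi(0)=0$, $\chi'\ge0$, and $\chi'\ge\Lambda_j$ on $[4j,4j+3]$. The numbers $\Lambda_j$ will be chosen below. The constants $C_j$ are independent of $\chi$ and of the form considered.

Fix $j$, and put $\Omega_j=\{f\le4j+1\}$ and $S_j=\{4j+2\le f\le4j+3\}$. Let $X$ be a compactly supported vector field with $Xf\le0$, and with $Xf=-1$ on $f^{-1}([4j,4j+3])$. Its flow $\psi_\tau$ maps $\{f\le4j+3\}$ into $\Omega_j$ at time $2$.

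Let $\alpha\in\cH^k_\mu$ be exact, with $k\ge1$. Hodge theory on the compact manifold with boundary $\Omega_j$ \cite{Sch} gives a smooth form $\gamma$ with $d\gamma=\alpha$ and $\|\gamma\|_{L^2(\Omega_j)}\le C_j\|\alpha\|_{L^2(\Omega_j)}$, in unweighted norms. By Cartan's formula,
$$\beta_j=\psi_2^*\gamma-\int_0^2\psi_\tau^*(X\lrcorner\,\alpha)\,d\tau$$
is a primitive of $\alpha$ on $\{f\le4j+3\}$. For $x\in S_j$ and $0\le\tau\le2$ we have
$$w(x)\le e^{-\Lambda_j\tau}w(\psi_\tau x),\qquad w(x)\le e^{-\Lambda_j}\inf_{\Omega_j}w .$$
By Minkowski's inequality,
$$\|\beta_j\|_{L^2_\mu(S_j)}\le C_j\Big(e^{-\Lambda_j/2}+\int_0^2e^{-\Lambda_j\tau/2}d\tau\Big)\|\alpha\|_\mu .$$
Let $\theta_j=\theta(4j+3-f)$. If $\Lambda_j$ is large enough, then $\|d\theta_j\wedge\beta_j\|_\mu\le\|\alpha\|_\mu/j$, for every $k$ and every such $\alpha$. Hence $d(\theta_j\beta_j)=\theta_j\alpha+d\theta_j\wedge\beta_j$ tends to $\alpha$ in $L^2_\mu$. By \eqref{kodaira}, $\alpha=0$. So every $\iota_k$ is injective, the case $k=0$ being trivial.

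For each $k$ with $b_k<\infty$, fix closed forms representing a basis of $H^k(M)$. Increase the $\Lambda_j$ so that these finitely many forms, and the constant $1$, lie in $L^2_\mu$. By Lemma \ref{pair}, $\iota_k$ is onto for these $k$.\qed

\subsection{Further comments}
The proofs of Theorem \ref{main}, Theorem \ref{degrees}(b) and Proposition \ref{one} use only that $\mu$ is finite and that $w\ge ce^{-Cr^2}$. So the same metrics are counterexamples for every smooth weight with these two properties, including Gaussian weights.

Some points are not settled here. The metric of Theorem \ref{flat} depends on $t$ and $x_0$, unlike that of Theorem \ref{main}. Theorem \ref{weights} concerns reduced cohomology and does not assert a spectral gap, so it does not answer Miller's question for unreduced cohomology. Finally, our examples give no information on metrics of non-negative Ricci curvature.

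\end{document}
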